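\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{cite,times}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[small]{titlesec}

\numberwithin{equation}{section}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\F}[4]{\,{}_2F_1\biggl(\genfrac{}{}{0pt}{}{#1\,,\:#2}{#3}\bigg\vert#4\biggr)}

\begin{document}

\begin{center}
\Large\textbf{Square ice, refined enumerations of alternating sign matrices,
and the residue theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\textbf{Abstract}}
\smallskip

A short, self-contained proof is given of the formula of Colomo and Pronko
for the refined $3$-enumeration of alternating sign matrices (ASMs).
The generating polynomial is characterized by Stroganov's three-term
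functional equation. We solve this equation by recognizing its three terms
as the three residues of one rational function, and the explicit formula
then follows from the binomial theorem. Determinant representations,
orthogonal polynomials, differential equations and hypergeometric
transformations are not needed. The refined $1$- and $2$-enumerations and
the three ordinary enumerations are obtained along the way.

\section{Introduction}

The $x$-enumeration of alternating sign matrices (ASMs) counts each matrix
with a factor $x$ for every entry $-1$. Mills, Robbins and Rumsey
\cite{MRR-82,MRR-83} settled the case $x=2$ and conjectured product formulae
for $x=1$ and $x=3$. Zeilberger \cite{Z-96a} proved the first of them, and
Kuperberg \cite{Ku-96} proved both. Kuperberg used square ice with domain
wall boundary conditions (DWBC) \cite{K-82} and Izergin's determinant for its
partition function \cite{I-87}. Refined enumerations also record the position
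of the $1$ in a boundary row. For $x=1$ the refined formula was proved by
Zeilberger \cite{Z-96b}; later proofs include those of Stroganov \cite{S-02}
and Fischer \cite{F-16}. For general $x$ there are determinant formulae, see
\cite{HY-26} and the references there.

The explicit refined $3$-enumeration is due to Colomo and Pronko
\cite{CP-04,CP-05}, and is the main result of their unified treatment
\cite{CP-05} of the cases $x=1,2,3$. We know of two derivations.
The first starts from Stroganov's work \cite{S-02,S-03}, where a three-term
functional equation is deduced from Izergin's determinant and solved as a
Fourier sum, with the help of a binomial identity proved by Xin and by Gessel.
The second \cite{CP-05}, reviewed in \cite{CP-06}, starts from Hankel
determinants. It reaches the same Fourier sum through Continuous Dual Hahn
polynomials, a five-term recurrence and a differential equation with six
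singular points. In both derivations a zero of high order must then be divided
out of the Fourier sum. This takes the cubic transformation of the Gauss
hypergeometric function at a singular value of its parameter, two rounds of
contiguous relations, and the reduction of a triple sum \cite{CP-04,CP-05}.

Our aim is to show that the Fourier sum, and all the computations before and
after it, can be avoided. Written in terms of the Boltzmann weights,
Stroganov's equation says that a cyclic sum over three variables
$\alpha,\beta,\gamma$ with $\alpha+\beta+\gamma=0$ vanishes. For $x=3$ we
identify its three terms, up to a common factor, with the residues of
\begin{equation}\label{intro}
\frac{3w-\frac12(\alpha^2+\beta^2+\gamma^2)}
{\bigl[(w-\alpha^2)(w-\beta^2)(w-\gamma^2)\bigr]^{m+2}}\;\rmd w .
\end{equation}
One residue gives the generating polynomial itself, for the orders $2m+2$ and
$2m+3$ at once. An even simpler differential does the same for $x=1$.

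This way of solving the equation is what we believe to be new. The other
ingredients are known, and we prove them as well, so that no result on square
ice or ASMs has to be quoted. The Yang--Baxter argument and the freezing of a
corner are those of Baxter \cite{B-82} and Korepin \cite{K-82}. The functional
equation, the idea of proving uniqueness by counting Fourier modes, and the
relation between even and odd orders are Stroganov's \cite{S-02,S-03}.
Razumov and Stroganov \cite{RS-08} derived the equation without the
determinant, by induction on the lattice size. We use a partial fraction
expansion instead, which corresponds to expanding Izergin's determinant along
a row. Residues of negative powers of a polynomial are familiar from the
Knizhnik--Zamolodchikov equations, see, e.g., \cite{FV-07}.

Section 2 fixes the notation for square ice, and Section 3 states the formulae
to be proved. In Section 4 we derive the functional equation and show that it
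determines the boundary correlator. In Section 5 we solve it. Section 6
contains closing remarks, and the Yang--Baxter relation is checked in the
Appendix.

\section{Square ice and its boundary correlator}\label{sec.ice}

Consider $N$ horizontal and $N$ vertical lines, crossing at $N^2$ vertices.
A state of square ice assigns a label $0$ or $1$ to every edge so that, for
the four edges at each vertex,
\begin{equation}\label{ice}
\text{right}-\text{left}=\text{bottom}-\text{top}.
\end{equation}
The DWBC prescribe $0$ on the left and top boundary edges, and $1$ on the
right and bottom ones. A vertex has type $a$ if its four labels are equal,
type $c$ if the difference \eqref{ice} is $\pm1$, and type $b$ otherwise.
A vertex with spectral parameter $t$ has, according to its type, the weight
\begin{equation}\label{weights}
a(t)=\sin(t+\eta),\qquad b(t)=\sin(t-\eta),\qquad c=\sin2\eta,
\end{equation}
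where $0<\eta<\pi/2$. The weight of a state is the product of its vertex
weights. In the homogeneous model all vertices have the same parameter
$\lambda$, with $\eta<\lambda<\pi-\eta$. The partition function $Z_N$ is the
total weight of its states, and $Z_0=1$.

Two facts follow directly from \eqref{ice} and the DWBC.
\begin{itemize}
\item[(i)] The top row has exactly one vertex of type $c$. The vertices to its
left have type $a$, and those to its right have type $b$.
\item[(ii)] If this vertex is in the last column, the other vertices of that
column have type $a$. If it is in the first column, the other vertices of that
column have type $b$. In either case, deleting its row and column leaves an
arbitrary state of size $N-1$ with DWBC.
\end{itemize}

The boundary correlator $H_N^{(r)}$ is the probability that the $c$-vertex of
the top row is the $r$-th from the left. (Ref.~\cite{CP-05} uses the last
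column, read from the bottom. Reflecting in the antidiagonal and exchanging
$0$ with $1$ preserves all types and identifies the two definitions.)
We collect these probabilities into a form, i.e., a homogeneous polynomial,
\begin{equation}\label{Hform}
H_N(\alpha,\beta)=\sum_{r=1}^N H_N^{(r)}\,\alpha^{r-1}\beta^{N-r},
\qquad H_N(1,1)=1.
\end{equation}
The correlator determines the partition function, since (i) and (ii) give
\begin{equation}\label{Zrec}
Z_N\,H_N^{(1)}=c\,b(\lambda)^{2N-2}\,Z_{N-1}.
\end{equation}

\section{Alternating sign matrices and their enumerations}\label{sec.asm}

An ASM is a square matrix in which the partial sums of every row (from the
left) and every column (from the top) are $0$ or $1$, and the complete sums
are $1$. Let $A(N;x)$ be the total weight of the $N\times N$ ASMs, a matrix
with $k$ entries $-1$ having weight $x^k$. Let $A(N,r;x)$ be the contribution
of the matrices whose top row has its $1$ in position $r$.

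Taking the partial sums as edge labels gives the usual bijection with square
ice \cite{EKLP-92}, the matrix entries being the differences \eqref{ice}.
A matrix with $k$ entries $-1$ gives $N+2k$ vertices of type $c$.
At $\lambda=\pi/2$ we have $a=b=\cos\eta$, and so, with $x=4\sin^2\eta$,
\begin{equation}\label{dict}
Z_N=(\cos\eta)^{N^2}x^{N/2}A(N;x),\qquad
H_N^{(r)}=\frac{A(N,r;x)}{A(N;x)},\qquad
H_N^{(1)}=\frac{A(N-1;x)}{A(N;x)}.
\end{equation}
The values $x=1,2,3$ correspond to $\eta=\pi/6,\pi/4,\pi/3$, that is, to
$\Delta=\cos2\eta=1/2,0,-1/2$.

The main statement is the theorem of Colomo and Pronko.\footnote{We follow the
statement in \cite{CP-04}. In the arXiv text of \cite{CP-05} the last
superscript of \eqref{odd} is misprinted as $r-2$.}
\emph{For all $m\geq0$ and all positions $r$,}
\begin{align}
\label{even}
\frac{A(2m+2,r;3)}{A(2m+2;3)}&=\frac{B_{2m}^{(r-1)}+B_{2m}^{(r-2)}}{2},
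\\ \label{odd}
\frac{A(2m+3,r;3)}{A(2m+3;3)}&=
\frac{2B_{2m}^{(r-1)}+5B_{2m}^{(r-2)}+2B_{2m}^{(r-3)}}{9},
\end{align}
\emph{where $B_{2m}^{(r)}=0$ unless $0\leq r\leq 2m$, in which case}
\begin{multline}\label{B}
B_{2m}^{(r)}=\frac{(2m+1)!\,m!}{3^m\,(3m+2)!}
\sum_{\ell=\max(0,r-m)}^{\lfloor r/2\rfloor}
(2m+2-r+2\ell)\binom{3m+3}{r-2\ell}
\\ \times
\binom{2m+\ell-r+1}{m+1}\binom{m+\ell+1}{m+1}\,2^{r-2\ell}.
\end{multline}

We shall also prove the other enumerations treated in \cite{CP-05}. These are
the totals which enter \eqref{even} and \eqref{odd},
\begin{equation}\label{A3}
A(2m+1;3)=3^{m(m+1)}\prod_{k=1}^m\left[\frac{(3k-1)!}{(m+k)!}\right]^2,
\qquad
\frac{A(2m+2;3)}{A(2m+1;3)}=\frac{3^m\,(3m+2)!\,m!}{[(2m+1)!]^2},
\end{equation}
the refined and ordinary $1$-enumerations,
\begin{equation}\label{A1}
\frac{A(N,r;1)}{A(N;1)}
=\frac{\binom{N+r-2}{N-1}\binom{2N-1-r}{N-1}}{\binom{3N-2}{N-1}},
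\qquad
A(N;1)=\prod_{k=1}^N\frac{(3k-2)!\,(k-1)!}{(2k-1)!\,(2k-2)!},
\end{equation}
and the refined and ordinary $2$-enumerations,
\begin{equation}\label{A2}
\frac{A(N,r;2)}{A(N;2)}=\frac1{2^{N-1}}\binom{N-1}{r-1},
\qquad A(N;2)=2^{N(N-1)/2}.
\end{equation}

\section{The functional equation}

\subsection{Partial fractions}

Give the vertices of the $j$-th column the parameter $u-\nu_j$ in the top row
and $\lambda-\nu_j$ in all other rows. Call the resulting partition function
$Z(u)$. It is symmetric in $\nu_1,\dots,\nu_N$, by the standard argument
written out in the Appendix. Put
\begin{equation}\label{Phi}
\Phi(u)=\frac{\sin^{N-1}(u-\lambda)\;Z(u)}
{\prod_{k=1}^N a(u-\nu_k)\,b(u-\nu_k)}.
\end{equation}
By (i), each term of the numerator contains $2N-2$ sines depending on $u$,
against $2N$ in the denominator. Hence $\Phi$ is a rational function of
$\rme^{2\rmi u}$ vanishing at $0$ and $\infty$. For small distinct $\nu_j$ it
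has at most simple poles, at $u=\nu_j\pm\eta$ modulo $\pi$.

To evaluate $Z(u)$ at $u=\nu_j+\eta$, move $\nu_j$ to the last column. Since
$b(u-\nu_j)=0$, only states with a $c$-vertex in the top right corner
contribute. At $u=\nu_j-\eta$, move $\nu_j$ to the first column. Now
$a(u-\nu_j)=0$, which forces a $c$-vertex in the top left corner. By (ii),
\begin{equation}\label{corners}
Z(u)=c\,Z^{(j)}\times
\begin{cases}
a(\lambda-\nu_j)^{N-1}\prod_{k\neq j}a(u-\nu_k)&\text{at }u=\nu_j+\eta,\\[3pt]
b(\lambda-\nu_j)^{N-1}\prod_{k\neq j}b(u-\nu_k)&\text{at }u=\nu_j-\eta,
\end{cases}
\end{equation}
where $Z^{(j)}$ is the partition function of size $N-1$ whose columns have the
parameters $\lambda-\nu_k$, $k\neq j$. At these two points $\sin(u-\lambda)$
equals $-b(\lambda-\nu_j)$ and $-a(\lambda-\nu_j)$, respectively. Since
$a(\eta)=c$ and $b(-\eta)=-c$, the two residues are opposite:
\begin{equation}
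\Res_{u=\nu_j\pm\eta}\Phi(u)=\pm C_j,\qquad
C_j=\frac{[-a(\lambda-\nu_j)\,b(\lambda-\nu_j)]^{N-1}\,Z^{(j)}}
{\prod_{k\neq j}\sin(\nu_j-\nu_k)}.
\end{equation}
It follows that
\begin{equation}
\Phi(u)=F(u-\eta)-F(u+\eta),\qquad F(u)=\sum_{j=1}^N C_j\cot(u-\nu_j),
\end{equation}
because the difference of the two sides is a rational function of
$\rme^{2\rmi u}$ which has no poles and vanishes at $0$ and $\infty$.

Suppose that $2n\eta$ is a multiple of $\pi$. As $F$ has period $\pi$,
telescoping gives
\begin{equation}\label{FE}
\sum_{k=0}^{n-1}\Phi(u+2k\eta)=0.
\end{equation}
For generic $u$, expression \eqref{Phi} is continuous at
$\nu_1=\dots=\nu_N=0$, so \eqref{FE} remains true there. From now on all
$\nu_j$ are zero. By (i) we then have
\begin{equation}\label{ZH}
Z(u)=Z_N\,H_N\!\left(\frac{a(u)}{a(\lambda)},\frac{b(u)}{b(\lambda)}\right).
\end{equation}

\subsection{The cyclic form of the equation at $\Delta=\pm1/2$}

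Let $\lambda=\pi/2$, so that $a(\lambda)=b(\lambda)$, and let $\eta=\pi/6$ or
$\eta=\pi/3$. Take $n=3$. As $\Phi$ has period $\pi$, in both cases \eqref{FE}
reads $\Phi(u)+\Phi(u+2\pi/3)+\Phi(u-2\pi/3)=0$. Introduce
\begin{equation}\label{abc}
\alpha=\sin(v+\pi/3),\qquad \beta=\sin(v-\pi/3),\qquad \gamma=-\sin v.
\end{equation}
Then $\alpha+\beta+\gamma=0$ and $\alpha-\beta=\sqrt3\cos v$, and the shift
$v\to v-2\pi/3$ takes $(\alpha,\beta,\gamma)$ to $(\beta,\gamma,\alpha)$.

For $\eta=\pi/6$ put $u=\pi/2-v$, so that $a(u)=\alpha$, $b(u)=-\beta$ and
$\sin(u-\lambda)=\gamma$. For $\eta=\pi/3$ put $u=v$, so that $a(u)=\alpha$,
$b(u)=\beta$ and $\sin(u-\lambda)=-(\alpha-\beta)/\sqrt3$. Using \eqref{ZH}
and multiplying by $(\alpha\beta\gamma)^N$, we obtain Stroganov's equations in
the form
\begin{align}
\label{E1}
\cyc\gamma^{2N-1}\,H_N(\alpha,-\beta)&=0\qquad (x=1),
\\ \label{E3}
\cyc\gamma^N(\alpha-\beta)^{N-1}\,H_N(\alpha,\beta)&=0\qquad (x=3).
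\end{align}
The sums run over the three cyclic permutations of $(\alpha,\beta,\gamma)$.
By homogeneity, these are polynomial identities on the plane
$\alpha+\beta+\gamma=0$.

\subsection{Uniqueness of the solution}\label{sec.unique}

\emph{Each of the equations \eqref{E1} and \eqref{E3} is satisfied by only one
form of degree $N-1$ with value $1$ at $(1,1)$.}

To see this, recall that a polynomial $\sum_j g_j\zeta^j$ with at most $M$
monomials is zero if it has a root $\zeta_0\neq0$ of multiplicity at least $M$.
Indeed, the conditions $\sum_j j^k g_j\zeta_0^j=0$, $0\leq k<M$, form a
Vandermonde system.

Let $P$ be the difference of two normalized solutions. Then $P(1,1)=0$, so
$\alpha-\beta$ divides $P(\alpha,\beta)$. Let $f$ be the summand displayed in
\eqref{E1} or \eqref{E3}, with $P$ in place of $H_N$. It is a form of degree
$3N-2$, so under \eqref{abc} we have
\begin{equation}
\rme^{3\rmi Nv}f=g(\zeta)=\sum_{j=1}^{3N-1}g_j\,\zeta^j,
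\qquad \zeta=\rme^{2\rmi v}.
\end{equation}
The shift $v\to v-2\pi/3$ fixes $\rme^{3\rmi Nv}$ and multiplies $\zeta$ by a
primitive cube root of unity. The equation therefore says that $g_j=0$ when
$3$ divides $j$. This leaves the $2N$ exponents $1,2,4,5,\dots,3N-2,3N-1$, of
which $N$ are even and $N$ are odd.

For \eqref{E1}, $P(\alpha,-\beta)$ is divisible by $\alpha+\beta=-\gamma$.
Thus $\sin^{2N}v$ divides $f$, and $g$ has a root of multiplicity at least
$2N$ at $\zeta=1$. Hence $g=0$.
For \eqref{E3}, $(\sin v\cos v)^N$ divides $f$. Thus $(\zeta^2-1)^N$ divides
$g$, and so it divides the even and the odd part of $g$ separately. Each part
has at most $N$ monomials, and again $g=0$. In both cases $P=0$.

\section{The boundary correlator and the enumerations}

We write $[t^k]$ for the coefficient of $t^k$ in a power series. The three
subsections are independent of one another.

\subsection{The free fermion line and the $2$-enumerations}

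Let $\eta=\pi/4$ and $\pi/4<\lambda<3\pi/4$. Here
$a(u)b(u)=-\frac12\cos2u$, and \eqref{FE} with $n=2$ becomes
\begin{equation}
\sin^{N-1}(u-\lambda)\,Z(u)=\cos^{N-1}(u-\lambda)\,Z(u+\pi/2).
\end{equation}
Now $Z(u)$ is a form of degree $N-1$ in $\sin(u-\lambda)$ and
$\cos(u-\lambda)$, and $Z(\lambda)=Z_N$. Hence
$Z(u)=Z_N\cos^{N-1}(u-\lambda)$. Since
$\cos(u-\lambda)=a(\lambda)a(u)+b(\lambda)b(u)$, relations \eqref{ZH} and
\eqref{Zrec} give
\begin{equation}
H_N(\alpha,\beta)=\bigl[a(\lambda)^2\alpha+b(\lambda)^2\beta\bigr]^{N-1},
\qquad Z_N=1.
\end{equation}
At $\lambda=\pi/2$ this is \eqref{A2}, by \eqref{dict}.

\subsection{The ice point and the $1$-enumerations}

Consider the form of degree $N-1$
\begin{equation}\label{S}
S_N(\alpha,\beta)=[t^{N-1}]\,\frac1{[(1-\alpha t)(1-\beta t)]^N}.
\end{equation}
For distinct $w_1,w_2,w_3$ put $\alpha=w_2-w_3$, $\beta=w_3-w_1$,
$\gamma=w_1-w_2$. The substitution $w=w_3-\alpha\beta t$ turns
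$\prod_i(w-w_i)$ into $\alpha^2\beta^2\,t(1-\alpha t)(1+\beta t)$, so that
\begin{equation}
\Res_{w=w_3}\frac{\rmd w}{[(w-w_1)(w-w_2)(w-w_3)]^N}
=-\frac{\gamma^{2N-1}S_N(\alpha,-\beta)}{(\alpha\beta\gamma)^{2N-1}}.
\end{equation}
The other two residues are obtained by cyclic permutation, and the three add
up to zero. Thus $S_N$ solves \eqref{E1}. (For a recent proof of this identity
through the hypergeometric differential equation, see
\cite[Lemma~3.1]{L-26}.) By Section~\ref{sec.unique}, $H_N=S_N/S_N(1,1)$.

Expanding the two factors in \eqref{S}, and using
$S_N(1,1)=[t^{N-1}](1-t)^{-2N}=\binom{3N-2}{N-1}$, we get the first formula in
\eqref{A1}. The second follows from \eqref{dict}, which gives
$A(N;1)/A(N-1;1)=\binom{3N-2}{N-1}\big/\binom{2N-2}{N-1}$.

\subsection{The $\Delta=-1/2$ point and the $3$-enumerations}

Put $p=\alpha(\alpha+2\beta)$ and $q=\beta(\beta+2\alpha)$, and consider the
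form of degree $2m$
\begin{equation}\label{U}
U_m(\alpha,\beta)=[t^m]\,\frac{1-3\alpha\beta t}{[(1-pt)(1-qt)]^{m+2}}.
\end{equation}
We claim that, for $\alpha+\beta+\gamma=0$,
\begin{equation}\label{key}
\cyc f_m=0,\qquad\text{where}\quad
f_m=\gamma^2(\alpha^2-\beta^2)^{2m+1}\,U_m(\alpha,\beta).
\end{equation}

Since this is a polynomial identity, we may assume that
$\alpha^2,\beta^2,\gamma^2$ are distinct. With
$\sigma=\frac12(\alpha^2+\beta^2+\gamma^2)$, the relation
$\gamma=-\alpha-\beta$ gives
\begin{equation}\label{rels}
\gamma^2-\sigma=\alpha\beta,\qquad
\gamma^2-\beta^2=p,\qquad
\gamma^2-\alpha^2=q,\qquad
\alpha\beta\,(3\gamma^2-\sigma)=pq.
\end{equation}
By the first relation and its cyclic images, $w(w-\sigma)^2$ takes the value
$(\alpha\beta\gamma)^2$ at each of $w=\alpha^2,\beta^2,\gamma^2$. Hence
\begin{equation}
D(w):=(w-\alpha^2)(w-\beta^2)(w-\gamma^2)=w(w-\sigma)^2-(\alpha\beta\gamma)^2,
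\end{equation}
and $D'(w)=(w-\sigma)(3w-\sigma)$. Let
\begin{equation}
\rho=\Res_{w=\gamma^2}\frac{(3w-\sigma)\,\rmd w}{D(w)^{m+2}}.
\end{equation}
This differential, which is \eqref{intro}, is symmetric in
$\alpha,\beta,\gamma$ and has no pole at infinity. By the residue theorem,
$\cyc\rho=0$.

To compute $\rho$, multiply the differential by
$\alpha\beta=(\gamma^2-w)+(w-\sigma)$. The second summand produces
$D'\,\rmd w/D^{m+2}$, which is exact and has no residue. Therefore
\begin{equation}
\alpha^2\beta^2\rho=\Res_{w=\gamma^2}
\frac{(\gamma^2-w)\,\alpha\beta\,(3w-\sigma)}{D(w)^{m+2}}\;\rmd w.
\end{equation}
Now substitute $w=\gamma^2-pq\,t$. By \eqref{rels},
\begin{equation}
\alpha\beta\,(3w-\sigma)=pq\,(1-3\alpha\beta t),\qquad
D(w)=-(pq)^2\,t\,(1-pt)(1-qt),
\end{equation}
and so $\alpha^2\beta^2\rho=(-1)^{m+1}(pq)^{-2m-1}U_m$. In other words,
\begin{equation}
f_m=(-1)^{m+1}(\alpha\beta\gamma)^2
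\bigl[(\alpha^2-\beta^2)(\gamma^2-\beta^2)(\gamma^2-\alpha^2)\bigr]^{2m+1}\rho.
\end{equation}
The factor in front of $\rho$ is cyclically invariant, and \eqref{key} is
proved.

This identity solves \eqref{E3} for both parities of $N$. For $N=2m+2$,
inserting the form $(\alpha+\beta)U_m$ makes the summand of \eqref{E3} equal
to $f_m$. For $N=2m+3$, inserting
$(2\alpha+\beta)(\alpha+2\beta)U_m=(\alpha-\gamma)(\beta-\gamma)U_m$ makes it
equal to $(\alpha-\beta)(\beta-\gamma)(\gamma-\alpha)f_m$, and the extra factor
is again cyclically invariant. The normalization is read off from \eqref{U}:
\begin{equation}\label{norm}
U_m(1,1)=[t^m]\,(1-3t)^{-2m-3}=3^m\binom{3m+2}{m}.
\end{equation}
By Section~\ref{sec.unique} we conclude that
\begin{equation}\label{H3}
H_{2m+2}=\frac{\alpha+\beta}{2}\,\frac{U_m(\alpha,\beta)}{U_m(1,1)},\qquad
H_{2m+3}=\frac{2\alpha^2+5\alpha\beta+2\beta^2}{9}\,
\frac{U_m(\alpha,\beta)}{U_m(1,1)}.
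\end{equation}
These are \eqref{even} and \eqref{odd}, with $B_{2m}^{(r)}$ the coefficient of
$\alpha^r\beta^{2m-r}$ in $U_m/U_m(1,1)$.

It remains to show that this coefficient is the sum \eqref{B}. Regard
\eqref{U} as a residue at $t=0$, and substitute $t=s/L$ with
$L=1+2\alpha\beta s$. Then
\begin{equation}
1-pt=\frac{1-\alpha^2s}{L},\quad
1-qt=\frac{1-\beta^2s}{L},\quad
1-3\alpha\beta t=\frac{1-\alpha\beta s}{L},\quad
\frac{\rmd t}{t^{m+1}}=\frac{L^{m-1}\,\rmd s}{s^{m+1}},
\end{equation}
so that
\begin{equation}\label{Us}
U_m(\alpha,\beta)=[s^m]\,
\frac{(1-\alpha\beta s)(1+2\alpha\beta s)^{3m+2}}
{(1-\alpha^2s)^{m+2}\,(1-\beta^2s)^{m+2}}.
\end{equation}
The coefficient of $(\alpha\beta s)^k$ in the numerator is
\begin{equation}
2^k\binom{3m+2}{k}-2^{k-1}\binom{3m+2}{k-1}
=\frac{2m+2-k}{2m+2}\binom{3m+3}{k}\,2^k.
\end{equation}
The two factors of the denominator contribute the terms
$\binom{m+\ell+1}{m+1}(\alpha^2s)^\ell$ and $\binom{m+j+1}{m+1}(\beta^2s)^j$.
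The monomial $\alpha^r\beta^{2m-r}s^m$ arises exactly when $k=r-2\ell$ and
$j=m+\ell-r$, and the conditions $j,k,\ell\geq0$ give the range of summation
in \eqref{B}. Finally, by \eqref{norm},
\begin{equation}
\frac1{(2m+2)\,U_m(1,1)}=\frac{(2m+1)!\,m!}{3^m\,(3m+2)!}.
\end{equation}
This is the prefactor in \eqref{B}, and the theorem is proved.

The totals follow by taking $r=1$ in \eqref{even} and \eqref{odd}. By
\eqref{dict} and \eqref{B},
\begin{equation}
\kappa_m:=\frac{A(2m+2;3)}{A(2m+1;3)}=\frac{2}{B_{2m}^{(0)}}
=\frac{3^m\,(3m+2)!\,m!}{[(2m+1)!]^2},\qquad
\frac{A(2m+3;3)}{A(2m+2;3)}=\frac94\,\kappa_m.
\end{equation}
The first equality is the second formula in \eqref{A3}. The product of the two
ratios is
\begin{equation}
\frac{A(2m+3;3)}{A(2m+1;3)}=\frac94\,\kappa_m^2
=3^{2m+2}\left[\frac{(3m+2)!\,(m+1)!}{(2m+1)!\,(2m+2)!}\right]^2,
\end{equation}
which gives the first formula in \eqref{A3} by induction from $A(1;3)=1$.

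For example, $U_1=3(\alpha^2+3\alpha\beta+\beta^2)$. The refined
$3$-enumerations are therefore $9,36,36,9$ for $N=4$ and $90,495,855,495,90$
for $N=5$.

\section{Conclusion}

We have derived all six enumerations of \cite{CP-05} from the single
telescoping identity \eqref{FE}, together with the partition function and the
boundary correlator on the whole free fermion line. The connection between
Hankel determinants and classical orthogonal polynomials, which is the method
of that paper, is neither used nor rederived here.

The hypergeometric expression for the generating function found in
\cite{CP-04,CP-05} is also contained in \eqref{U}. Multiplying two binomial
series gives
\begin{equation}
[t^n]\,\frac1{[(1-pt)(1-qt)]^{m+2}}
=\binom{m+n+1}{n}\,p^n\F{-n}{m+2}{-m-n-1}{\frac qp}.
\end{equation}
With $(\alpha,\beta)=(z,1)$, the two terms of the numerator in \eqref{U}
correspond to $n=m$ and $n=m-1$ (the latter is absent for $m=0$), and yield
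\begin{multline}
\sum_{r=0}^{2m}B_{2m}^{(r)}z^{r-m}=
\frac{(2m)!\,(2m+2)!}{3^m\,(m+1)!\,(3m+2)!}
\biggl[(2m+1)(z+2)^m\F{-m}{m+2}{-2m-1}{\frac{1+2z}{z(z+2)}}
\\
-3m\,(z+2)^{m-1}\F{-m+1}{m+2}{-2m}{\frac{1+2z}{z(z+2)}}\biggr].
\end{multline}
This is the formula for which the cubic transformation and the contiguous
relations were needed. From the present point of view, the refined
$1$-enumeration is a product because the numerator in \eqref{S} is trivial and
each factor of the denominator involves only one variable. For $x=3$ the
numerator in \eqref{Us} couples the two variables, and this accounts for the
single sum in \eqref{B}.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

We verify that $Z(u)$ is unchanged when $\nu_j$ and $\nu_{j+1}$ are exchanged,
following the classical argument \cite{B-82,K-82}.

Take the two vertices of a row which lie in columns $j$ and $j+1$. Let their
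parameters be $t$ and $t'$, and their weights $a,b,c$ and $a',b',c$. Fix the
labels $i$ and $k$ of the horizontal edges to the left and to the right of the
pair. The weights of the pair form a matrix $T_{ik}$, with rows indexed by the
two top labels and columns by the two bottom labels, in the order
$00,01,10,11$. From \eqref{ice},
\begin{equation}
T_{00}=\begin{pmatrix}aa'&0&0&0\\0&ab'&c^2&0\\0&0&ba'&0\\0&0&0&bb'\end{pmatrix},
\qquad
T_{01}=c\begin{pmatrix}0&a&b'&0\\0&0&0&a'\\0&0&0&b\\0&0&0&0\end{pmatrix}.
\end{equation}
Exchanging $0$ with $1$ shows that $T_{11}$ and $T_{10}$ are obtained from
these by reversing the order of both rows and columns. This reversal fixes the
matrix
\begin{equation}
R=\begin{pmatrix}a''&0&0&0\\0&c&b''&0\\0&b''&c&0\\0&0&0&a''\end{pmatrix},
\qquad a''=\sin(t'-t+2\eta),\quad b''=\sin(t'-t).
\end{equation}
Let $\widetilde T_{ik}$ be $T_{ik}$ with $t$ and $t'$ exchanged. On multiplying
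out, the relations $R\,T_{ik}=\widetilde T_{ik}\,R$ reduce to
\begin{equation}
ab'=a'b+cb'',\qquad aa''=a'c+bb'',\qquad b'a''=a'b''+bc.
\end{equation}
These are the cases $(X,Y)=(t-\eta,\eta-t')$, $(t'-t,t+\eta)$ and
$(t'-t,\eta-t')$ of the identity
\begin{equation}
\sin(X+2\eta)\sin Y-\sin X\sin(Y-2\eta)=\sin2\eta\,\sin(X+Y).
\end{equation}

Now fix the labels of all horizontal edges bordering the strip formed by the
two columns. By the DWBC, the total weight of the strip is the $(00,11)$ entry
of a product $\Pi$ of $N$ matrices $T_{ik}$, one for each row. The difference
$t'-t=\nu_j-\nu_{j+1}$ is the same in every row, so
$R\,\Pi=\widetilde\Pi\,R$. The $(00,11)$ entry of this equality is
$a''\,\Pi_{00,11}=\widetilde\Pi_{00,11}\,a''$. Thus the weight of the strip is
symmetric in $\nu_j$ and $\nu_{j+1}$ when $a''\neq0$, and hence always, by
continuity. No other vertex depends on these two parameters, so $Z(u)$ is
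symmetric as well.

\begin{thebibliography}{99}

\bibitem{MRR-82}
W. H. Mills, D. P. Robbins and H. Rumsey,
\emph{Proof of the Macdonald conjecture},
Invent. Math. \textbf{66} (1982), 73--87.

\bibitem{MRR-83}
W. H. Mills, D. P. Robbins and H. Rumsey,
\emph{Alternating sign matrices and descending plane partitions},
J. Combin. Theory Ser. A \textbf{34} (1983), 340--359.

\bibitem{Z-96a}
D. Zeilberger, \emph{Proof of the alternating sign matrix conjecture},
Electron. J. Combin. \textbf{3} (2) (1996), R13.

\bibitem{Ku-96}
G. Kuperberg, \emph{Another proof of the alternating-sign matrix conjecture},
Internat. Math. Res. Notices (1996), no.~3, 139--150.

\bibitem{K-82}
V. E. Korepin, \emph{Calculation of norms of Bethe wave functions},
Comm. Math. Phys. \textbf{86} (1982), 391--418.

\bibitem{I-87}
A. G. Izergin,
\emph{Partition function of the six-vertex model in a finite volume},
Sov. Phys. Dokl. \textbf{32} (1987), 878--879.

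\bibitem{Z-96b}
D. Zeilberger, \emph{Proof of the refined alternating sign matrix conjecture},
New York J. Math. \textbf{2} (1996), 59--68.

\bibitem{S-02}
Yu. G. Stroganov,
\emph{A new way to deal with Izergin-Korepin determinant at root of unity},
arXiv:math-ph/0204042.

\bibitem{F-16}
I. Fischer,
\emph{Short proof of the ASM theorem avoiding the six-vertex model},
J. Combin. Theory Ser. A \textbf{144} (2016), 139--156.

\bibitem{HY-26}
G.-N. Han and L. Yang,
\emph{Yet another doubly refined enumeration of alternating sign matrices},
arXiv:2601.10870.

\bibitem{CP-04}
F. Colomo and A. G. Pronko,
\emph{On the refined $3$-enumeration of alternating sign matrices},
arXiv:math-ph/0404045.

\bibitem{CP-05}
F. Colomo and A. G. Pronko,
\emph{Square ice, alternating sign matrices, and classical orthogonal
polynomials}, arXiv:math-ph/0411076.

\bibitem{S-03}
Yu. G. Stroganov, \emph{$3$-enumerated alternating sign matrices},
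arXiv:math-ph/0304004.

\bibitem{CP-06}
F. Colomo and A. G. Pronko,
\emph{The role of orthogonal polynomials in the six-vertex model and its
combinatorial applications}, arXiv:math-ph/0602033.

\bibitem{B-82}
R. J. Baxter, \emph{Exactly Solved Models in Statistical Mechanics},
Academic Press, London, 1982.

\bibitem{RS-08}
A. V. Razumov and Yu. G. Stroganov,
\emph{Three-coloring statistical model with domain wall boundary conditions.
I. Functional equations}, arXiv:0805.0669.

\bibitem{FV-07}
G. Felder and A. P. Veselov,
\emph{Polynomial solutions of the Knizhnik--Zamolodchikov equations and
Schur--Weyl duality}, Internat. Math. Res. Notices (2007).

\bibitem{L-26}
Y. Li,
\emph{The Colomo--Pronko conjecture for frozen-corner alternating sign
matrices}, arXiv:2609.14351.

\end{thebibliography}

\end{document}
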